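\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Zhat}{\widehat{\ZZ}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
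\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\im}{Im}
\newcommand{\Epi}{\operatorname{Epi}^{\mathrm{ext}}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title{Congruence monodromy beyond the pro-metabelian fundamental group of a once-punctured elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Problem}

Let $F$ be the free group on $x,y$, and let $G$ be a finite 2-generated group. Through Nielsen's isomorphism $\Out(F)\cong\GL_2(\ZZ)$, the group $\SL_2(\ZZ)$ permutes the set $\Epi(F,G)$ of surjections $\varphi:F\to G$ taken up to conjugation. One calls $G$ \emph{congruence} if every stabilizer $\Gamma_\varphi$ is a congruence subgroup. Chen and Deligne \cite{CD} proved that metabelian groups are congruence, and proved an arithmetic refinement which includes the Galois action.

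\begin{problem}
How far can the class of metabelian groups be enlarged in these two statements? For metabelian $G$, what are the orbits?
\end{problem}

We answer the first question for all classes closed under subgroups, quotients and products, and we answer the second in general.

\subsection{Motivation}

The set $\Epi(F,G)$ is a geometric fiber of the finite \'etale cover $\cM(G)\to\cM(1)$ classifying elliptic curves with $G$-structure \cite{Ch18}. Its orbits are the geometric components of $\cM(G)$, and these are the modular curves of the groups $\Gamma_\varphi$. The first question thus asks how much of the fundamental group of a punctured elliptic curve is governed by its torsion points.

The geometric form of the metabelian theorem also follows from work of Ben-Ezra \cite{BE}. It fails for the class of groups of derived length 3 \cite{AR,BEL}, and it fails for each nonabelian finite simple group \cite{CLT}. In Chen's computations for orders up to $255$, groups of derived length 3 behave in both ways and those of derived length 4 are noncongruence \cite{Ch18,CLT}. Ueki, with a stronger definition, finds that the smallest 2-generated congruence group which is not metabelian has order $72$ \cite{Ue}. The examples below are built on the quaternion origami of Herrlich and Schmith\"usen \cite{HS}. Matheus and Yoccoz \cite{MY} showed that its affine group acts on the Prym part of its homology through a finite group, governed by $\Gamma(4)$.

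As for orbits, Guyot \cite{Gu} treats certain split abelian-by-cyclic groups, and a classification for metabelian groups satisfying a homological condition is announced in \cite{Ch25}. It is observed in \cite[\S5.2]{CD} that commutators in a Schur cover seem to classify the orbits in the metabelian examples computed there.

\subsection{Overview of main results}

\subsubsection{Geometric preliminaries}

We identify $\Fh$ with the geometric fundamental group of a once-punctured elliptic curve, and write $\Mh$ and $\Ah$ for its maximal metabelian and abelian quotients. A \emph{variety} is a class $\cC$ of finite groups closed under subgroups, quotients and finite products. The universal elliptic curve gives an outer action on the maximal pro-$\cC$ quotient,
$$\rho^\cC:\pi_1(\cM(1)_\QQ)\cong\widehat{\SL_2(\ZZ)}\rtimes\Gal(\Qbar/\QQ)\longrightarrow\Out(\Fh^\cC).$$
Suppose that $\cC$ contains the finite abelian groups. As in \cite{CD}, it is \emph{geometrically congruence} if $\widehat{\SL_2(\ZZ)}$ acts through $\SL_2(\Zhat)$. It is \emph{arithmetically congruence} if the whole image of $\rho^\cC$ injects into $\GL(\Ah)$. The second property implies the first.

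For odd $n$, let $\HH_n$ be the ring of Hamilton quaternions over $\ZZ/n$. The group $Q_8=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$ acts on it by left multiplication. Let $\cQ$ be the variety generated by the finite metabelian groups and the groups $\HH_n\rtimes Q_8$.

\begin{thmA}[\ref{cor_Q}, \ref{thm_structure}, \ref{thm_arithmetic}]
Let $\cC$ be a variety containing all finite metabelian groups.
\begin{itemize}
\item[(1)] $\cC$ is geometrically congruence if and only if all its 2-generated members lie in $\cQ$.
\item[(2)] $\cC$ is arithmetically congruence if and only if all its 2-generated members are metabelian.
\end{itemize}
\end{thmA}

So the geometric theorem of \cite{CD} extends to a strictly larger variety, which is the best possible one, while the arithmetic theorem does not extend. In particular the two notions of congruence differ.

Without closure under subgroups one can go further. The quaternionic Heisenberg group $\cN_n$ is the set $\HH_n\times\im\HH_n$, with the following product and action of $Q_8$:
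$$(v,z)(v',z')=\big(v+v',\,z+z'+\im(v\bar v')\big),\qquad q\cdot(v,z)=(qv,\,qzq^{-1}).$$
Let $\Mh$ act on $\cN_n$ through $x\mapsto\qi$, $y\mapsto\qj$.

\begin{thmB}[\ref{thm_heisenberg}]
For odd $n$, the group $\cN_n\rtimes\Mh$ is a characteristic quotient of $\Fh$, and the outer action of $\widehat{\SL_2(\ZZ)}$ on it factors through $\SL_2(\Zhat)$. All its finite quotients are congruence. Among them is $\cN_n\rtimes Q_8$, which has derived length $4$ if $n>1$.
\end{thmB}

We do not classify all characteristic quotients with this property, nor the congruence varieties that omit some metabelian group.

Finally, let $R=\Zhat\ps{\Ah}$, and identify $\Mh'$ with $R$ by means of its basis $[x,y]$.

\begin{thmC}[\ref{thm_orbits}, \ref{cor_schur}]
Let $G=\Mh/N$ be finite, and let $J\subset R$ be the ideal $[N,\Mh]$. The commutator identifies the set of components of $\cM(G)_{\Qbar}$ with $(R/J)^\times/\Ah$. Two generating pairs of $G$ lie in the same $\SL_2(\ZZ)$-orbit if and only if their lifts to a Schur cover have conjugate commutators.
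\end{thmC}

\subsubsection{Group theory}

An element of the congruence kernel, normalized so as to fix $[x,y]$, acts on $\Mh$ as conjugation by $[x,y]^\mu$ for some $\mu\in R$. Up to normalization, $\mu$ is the Eisenstein measure which Nakamura describes by modular units and Dedekind sums \cite{Na}. In \S\ref{s_prelim} we compute it directly for two families of relations in $\SL_2(\Zhat)$, of the kind used in Hsu's congruence test \cite{Hsu}.

These relations become laws in any congruence variety. In \S\ref{s_calculus} we show that the laws force solvability, that they force a 2-generated group with nilpotent derived subgroup to be metabelian, and that $Q_8$ is the only noncyclic group they allow to be induced on a chief factor. The theorems are proved in \S\ref{s_main}.

\section{Notation and Conventions}

Subgroups and homomorphisms of profinite groups are closed and continuous. We put $[g,h]=ghg^{-1}h^{-1}$ and $c=[x,y]$, and write $a,b$ for the images of $x,y$ in $\Ah$. For a prime $\ell$, let $e_\ell\in\Zhat$ be the idempotent of the factor $\ZZ_\ell$, and put $g_\ell=g^{e_\ell}$ and $g_{\ell'}=g^{1-e_\ell}$.

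Let $\Ah_p$ be the pro-$p$ part of $\Ah$, and let $R_p=\ZZ_p\ps{\Ah_p}$, a local domain and a quotient of $R$. For both $R$ and $R_p$, the augmentation is $\epsilon$, its kernel is $I$, and $r\mapsto\bar r$ is induced by inversion in $\Ah$. We have
\begin{equation}\label{eq_pm}
R_p^+:=\{r:\bar r=r\}=\ZZ_p+\{r+\bar r\},\qquad R_p^-:=\{r:\bar r=-r\}=\{r-\bar r\}.
\end{equation}
This follows by compactness from the group rings of $(\ZZ/p^n)^2$. For $p=2$, note that an element of order 2 at level $n+1$ becomes trivial at level $n$.

If $H$ is a group of automorphisms of an abelian group $X$, we regard $X\rtimes H$ as a group of affine maps, and write $\tau_v$ for translation by $v$. A variety containing $G$ contains $X\rtimes(G/C_G(X))$ whenever $X$ is an abelian normal subgroup of a quotient $G_1$ of $G$, because $X\rtimes G_1\cong G_1\times_{G_1/X}G_1$.

\section{Preliminaries on the congruence kernel}\label{s_prelim}

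\subsection{The general setting}

We use the following results of Chen and Deligne.

\begin{thm}[{\cite[\S\S4.1, 5.1, 5.2, 5.5]{CD}}]\label{thm_CD}\
\begin{itemize}
\item[(a)] $\Mh$ has trivial center, and $r\mapsto c^r$ is an isomorphism of $R$-modules $R\to\Mh'$. If $v$ belongs to a basis of $\Ah$, then $1-v$ is not a zero divisor in $R$.
\item[(b)] The variety of metabelian groups is arithmetically congruence.
\item[(c)] The commutator gives a bijection from the set of $\widehat{\SL_2(\ZZ)}$-orbits of conjugacy classes of generating pairs of $\Mh$ to $R^\times/\Ah$.
\end{itemize}
\end{thm}

A pair $(g,h)$ in a profinite group is the same thing as a homomorphism from $\Fh$, so $\Aut(\Fh)$ acts on pairs on the right. For $s\in\Zhat$ define automorphisms $U^s,L^s$ by
$$(g,h)U^s=(g,hg^s),\qquad (g,h)L^s=(gh^s,h).$$
They fix $c$. The discrete group $\cB$ generated by $U$ and $L$ maps onto $\SL_2(\ZZ)$. By Nielsen's theorem an element of the kernel is inner, and since it fixes $c$ it is $\inn(c^k)$ for some $k\in\ZZ$.

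Let $\cK$ be the group of elements of the closure of $\cB$ which act trivially on $\Ah$. Its image in $\Out(\Fh)$ is that of the kernel of $\widehat{\SL_2(\ZZ)}\to\SL_2(\Zhat)$. By Theorem \ref{thm_CD}, each $\gamma\in\cK$ acts on $\Mh$ as conjugation by a unique element. That element centralizes $c$, so it has the form
$$c^{\mu(\gamma)},\qquad \mu(\gamma)\in R.$$

\subsection{The measure $\mu$}

\begin{lemma}\label{lemma_mu}
Let $\gamma=U^{s_1}L^{t_1}\cdots U^{s_n}L^{t_n}\in\cK$. Put $(a_0,b_0)=(a,b)$, $b_i=b_{i-1}a_{i-1}^{s_i}$ and $a_i=a_{i-1}b_i^{t_i}$. Then, in the total ring of fractions of $R$,
$$\mu(\gamma)=\sum_{i=1}^n\frac1{1-b_i}\left(\frac1{1-a_i}-\frac1{1-a_{i-1}}\right).$$
\end{lemma}
\begin{proof}
Write $g\mapsto(D(g),g^{\rm ab})$ for the homomorphism $\Mh\to R\rtimes\Ah$ with $D(x)=1$ and $D(y)=0$. Then
$$D([g,h])=(1-h^{\rm ab})D(g)-(1-g^{\rm ab})D(h),$$
so $D(c)=1-b$. Put $P(g)=D(g)/(1-g^{\rm ab})$. For a generating pair with $[g,h]=c$ we get
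$$P(g)-P(h)=\frac{1-b}{(1-g^{\rm ab})(1-h^{\rm ab})}.$$
Apply this before and after each move $L^{t_i}$. It shows that $P(\gamma(x))-P(x)$ is $1-b$ times the stated sum. On the other hand $\gamma(x)=c^{\mu}xc^{-\mu}$ gives $P(\gamma(x))-P(x)=(1-b)\mu$.
\end{proof}

If $s,t\in\Zhat$ and $st=0$, then $\gamma_{s,t}:=U^sL^tU^{-s}L^{-t}$ lies in $\cK$. Here $b_1=a^sb$ and $a_1=ab^t$, so
\begin{equation}\label{eq_square}
(1-a)(1-b)(1-a^sb)(1-ab^t)\,\mu(\gamma_{s,t})=ab\,(1-a^s)(1-b^t).
\end{equation}

\begin{lemma}\label{lemma_hexagon}
For $u\in\Zhat^\times$, the element $\gamma_u:=U^uL^{-1/u}U^uL^{1/u}U^{-u}L^{1/u}$ lies in $\cK$. The image $\mu$ of $\mu(\gamma_u)$ in $R_p$ lies in $R_p^+$. Write $u$ also for its $p$-component, and embed $R_p$ in $\QQ_p\ps{\xi,\eta}$ by $a=e^\xi$, $b=e^{u\eta}$. Then
$$\mu=\frac{1-u^2}{12u}+\frac{u^4-1}{240u}(\xi^2+\eta^2)+\frac{(u^2-1)^2}{144u}\,\xi\eta+(\text{terms of degree}\ge4).$$
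\end{lemma}
\begin{proof}
In additive notation, $a_0,\dots,a_3$ and $b_0,\dots,b_3$ are
$$(\xi_i)=(\xi,\,-\eta,\,\xi-\eta,\,\xi),\qquad(\eta_i)=(u\eta,\,u(\xi+\eta),\,u\xi,\,u\eta).$$
This holds for every $p$, so $\gamma_u\in\cK$. Consider the odd series
$$\kappa(z)=\frac12-\frac1{1-e^z}=\frac1z+\frac z{12}-\frac{z^3}{720}+\cdots.$$
Lemma \ref{lemma_mu} gives $\mu=\sum_i\kappa(\eta_i)(\kappa(\xi_i)-\kappa(\xi_{i-1}))$, which is even. Now sum by parts, using $\xi_i-\xi_{i-1}=t_i\eta_i$ and $\eta_i-\eta_{i-1}=s_i\xi_{i-1}$. The constant term is $\frac1{12}\sum(t_i-s_i)$, and $720$ times the quadratic term is
\begin{multline*}
\sum_i\Big(5t_i\eta_i^2-t_i(\xi_i^2+\xi_i\xi_{i-1}+\xi_{i-1}^2)+s_i(\eta_i^2+\eta_i\eta_{i-1}+\eta_{i-1}^2)\Big)\\
=-10u\,\xi\eta-u^{-1}(3\xi^2-5\xi\eta+3\eta^2)+u^3(3\xi^2+5\xi\eta+3\eta^2).
\end{multline*}
This is the stated expansion.
\end{proof}

\section{Some calculus in a congruence variety}\label{s_calculus}

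Throughout this section, $\cC$ is a geometrically congruence variety containing the finite metabelian groups. Each $\gamma\in\cK$ then acts on $\Fh^\cC$ as conjugation by some $f_\gamma\in\Fh$. The image of $f_\gamma$ in $\Mh$ must be $c^{\mu(\gamma)}$, so $f_\gamma\in\Fh'$. Since $\cC$ is closed under subgroups, \emph{every} pair $(g,h)$ in a member of $\cC$ satisfies
\begin{equation}\label{eq_law}
(g,h)\gamma=(fgf^{-1},\,fhf^{-1}),\qquad f=f_\gamma(g,h).
\end{equation}
As $\gamma$ fixes $c$, the element $f_\gamma(g,h)$ commutes with $[g,h]$.

\subsection{Twists and solvability}

\begin{lemma}\label{lemma_twist}
Let $z,w\in G\in\cC$, and let $\ell$ be a prime not dividing the order of $zw_{\ell'}$. Then there is an $\ell$-element $d$ in the derived subgroup of the group generated by $z,w$ such that
$$dz=zd,\qquad w^{-1}dw=z_\ell\,d.$$
\end{lemma}
\begin{proof}
Put $e=e_\ell$ and $\gamma=L^{1-e}U^{-e}L^{e-1}U^e\in\cK$. The pair $(z,w)L^{1-e}=(zw_{\ell'},w)$ is fixed by $U^{-e}$, so $(z,w)\gamma=(z,wz_\ell)$. By \eqref{eq_law}, the element $f_\gamma(z,w)$ satisfies both equations. So does its $\ell$-part.
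\end{proof}

The use of coprime triples in the next proof goes back to \cite{Ch18}. The statement also follows from \cite{CLT}.

\begin{cor}\label{cor_solvable}
Every group in $\cC$ is solvable.
\end{cor}
\begin{proof}
By Thompson \cite[Corollary 3]{Th}, a nonsolvable finite group contains nontrivial elements $z$, $w$, $zw$ of pairwise coprime orders. For each prime $\ell$ dividing the order of $z$, Lemma \ref{lemma_twist} gives an element which centralizes $z$ and conjugates $w$ to $wz_\ell$. Their product conjugates $w$ to $wz$. This is impossible, as $wz$ has the same order as $zw$.
\end{proof}

\subsection{Groups with nilpotent derived subgroup}

\begin{prop}\label{prop_p}
Every 2-generated $p$-group in $\cC$ is metabelian.
\end{prop}
\begin{proof}
Let $\Phi$ be the pro-$p$ completion of $F$, and let $\Phi/K$ be its maximal pro-$\cC$ quotient. Then $K\subset\Phi''$, and $K$ is stable under all endomorphisms of $\Phi$. It suffices to show that $K$ maps onto $\Phi''/[\Phi'',\Phi]$.

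\emph{Step 1: the group $\Phi''/[\Phi'',\Phi]$.} We have $\Phi'/\Phi''\cong R_p$, and we write $c^r$ for any lift of $r$. The group $\Phi'$ is free pro-$p$, so $\Phi'\to R_p$ lifts to the central extension of $R_p$ by $R_p\widehat\otimes R_p$ with cocycle $r\otimes s$. By restriction we obtain a homomorphism
$$\iota:\Phi''\to R_p\widehat\otimes R_p,\qquad[c^r,c^s]\mapsto r\otimes s-s\otimes r,$$
under which $v\in\Ah_p$ acts as $v\otimes v$. Composing with $r\otimes s\mapsto\bar rs$ gives
$$\nu:\Phi''/[\Phi'',\Phi]\to R_p^-,\qquad[c,c^r]\mapsto r-\bar r.$$
The homomorphism $r\mapsto[c,c^r]$ maps $R_p$ onto the source of $\nu$, and it kills $1$ and every $r+\bar r$. By \eqref{eq_pm}, $\nu$ is an isomorphism.

Let $V=\nu(K)$. We must show that $V=R_p^-$. An endomorphism of $\Phi$ which induces $\phi$ on $R_p$ and sends $c$ to $c^d$ acts on $R_p^-$ by $r\mapsto d\bar d\,\phi(r)$. Automorphisms of $F$ have $d\bar d=1$. The endomorphism $(x,y)\mapsto(c^rx,c^sy)$ has $\phi=\mathrm{id}$ and $d=1+(1-b)r+(a-1)s$. Hence
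\begin{equation}\label{eq_stable}
V\text{ is stable under }\GL_2(\ZZ)\text{ and under multiplication by }(1+r)(1+\bar r)\text{ for all }r\in I.
\end{equation}

\emph{Step 2: elements of $V$.} Let $\gamma\in\cK$, put $f=f_\gamma$, and let $\mu\in R_p$ be the image of $\mu(\gamma)$. In $\Phi$ we have $f^{-1}\gamma(x)f=\delta_xx$ and $f^{-1}\gamma(y)f=\delta_yy$, with $\delta_x,\delta_y\in K$. The equation $[\delta_xx,\delta_yy]=f^{-1}cf$ gives
$$(1-b\otimes b)\,\iota(\delta_x)+(a\otimes a-1)\,\iota(\delta_y)=1\otimes\mu-\mu\otimes1.$$
Let $\partial$ be the derivation $a\,\partial/\partial a$ of $R_p$, and apply the map $r\otimes s\mapsto\bar r\,\partial s$. By the Leibniz rule we get $\nu(\delta_y)=\partial\mu$. Thus $\partial\mu\in V$.

\emph{Step 3: odd $p$.} Comparing $r$ with $-r$ in \eqref{eq_stable} shows that $V$ is an $R_p^+$-module. We have $R_p=\ZZ_p\ps{S,T}$ with $S=a-a^{-1}$ and $T=b-b^{-1}$, and $R_p^\pm$ consist of the even and the odd series. Take $\gamma=\gamma_u$, with $u=2$ at $p$. By Lemma \ref{lemma_hexagon}, the coefficient of $S$ in $\partial\mu$ is the unit $1/32$. Since $\GL_2(\ZZ)$ is irreducible on $\FF_p^2$, every linear term occurs in $V$ modulo $p$. Nakayama's lemma gives $V=R_p^-$.

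\emph{Step 4: $p=2$.} Let $T_1,T_2,T_3$ be the elements $v+v^{-1}-2$ for $v=a,b,ab$. By \eqref{eq_pm} and the Fricke trace identities, each element of $R_2^+$ is a power series over $\ZZ_2$ in the $T_i$. Take $\gamma=\gamma_u$, with $u=5$ at $2$, and write $\mu=m_0+m_1T_1+m_2T_2+m_3T_3+\cdots$. Comparing the coefficients of $(\log a)^2$ and of $\log a\log b$ in Lemma \ref{lemma_hexagon} gives
$$m_1+m_3=13/25,\qquad 2m_3=4/25.$$
So $m_1$ is odd and $m_3$ is even.

Now work modulo 2. The group $R_2^-/2R_2^-$ embeds in $R_2/2R_2$ as the set $\nn$ of all elements $r+\bar r$. This is the set of power series in the $T_i$ without constant term. It is enough to show that the image $\overline V$ of $V$ is $\nn$. We have just seen that $\partial\mu\in T_1+\nn^2$. Every permutation of the $T_i$ is induced by $\GL_2(\ZZ)$, so
\begin{equation}\label{eq_top}
\overline V+\nn^2=\nn.
\end{equation}
Polarizing \eqref{eq_stable} shows that $\overline V$ is stable under multiplication by $r\bar s+\bar rs$ for $r,s\in I$. Taking $s\in\nn$ gives $\nn^2\overline V\subset\overline V$. Taking $r=1+a$ and $\bar s=1+b$ gives $(T_1+T_2+T_3)\overline V\subset\overline V$. Since $\overline V$ is closed, \eqref{eq_top} now shows that it contains $\nn^3$, and then that it contains each $(T_1+T_2+T_3)T_i$.

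The endomorphism $(x,y)\mapsto(x^2,y)$ has $d=1+a$, so $d\bar d=T_1$. It takes $T_2+\nn^2$ into $T_1T_2+\nn^3$. Thus $\overline V$ contains $T_iT_j$ for $i\ne j$, and therefore also each $T_i^2$. So $\nn^2\subset\overline V$, and \eqref{eq_top} finishes the proof.
\end{proof}

\begin{prop}\label{prop_nil}
If $G\in\cC$ is 2-generated and $G'$ is nilpotent, then $G$ is metabelian.
\end{prop}
\begin{proof}
Suppose not. Passing to a quotient, we may assume that $G'$ is a $p$-group and that $G''\neq1$ is elementary abelian and central in $G'$. Fix generators $g,h$. Then $Y=G'/G''$ is an $R$-module generated by the class $m_0$ of $[g,h]$, and the commutator is an alternating equivariant pairing $\pa{\ }{\ }:Y\times Y\to G''$.

Extend scalars to a large finite field $k$ of characteristic $p$. We have $Y\otimes k=\bigoplus Y_\alpha$, where $\alpha$ runs over the characters $\Ah\to k^\times$ and the prime-to-$p$ part of $\Ah$ acts on $Y_\alpha$ by $\alpha$. Let $Y^\flat\subset IY$ be the summand of $Y$ on which this prime-to-$p$ part has no fixed vectors, so that $Y^\flat\otimes k=\bigoplus_{\alpha\ne1}Y_\alpha$. We shall show that $\pa{Y^\flat}{Y}=0$.

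\emph{Step 1.} We claim that for all $\theta\in\Ah$,
\begin{equation}\label{eq_theta}
\pa{m}{\theta m}=0\qquad\text{for all }m\in\textstyle\bigoplus_{\alpha(\theta)\ne1}Y_\alpha.
\end{equation}
Let $w\in G$ be the image of a lift of $\theta$ to $\Fh$, and put $t=w_{p'}$. On $Y_0=(1-t)Y$ the operator $\theta^{-1}-1$ is invertible. For $v\in G'$ put $z=[v,t]$, so that $zt$ is conjugate to $t$. Lemma \ref{lemma_twist} with $\ell=p$ gives an element $d$ in the normal closure of $z$ which commutes with $w^{-1}dw=zd$. Its class $m\in Y_0$ satisfies $\pa{m}{\theta m}=0$ and $(\theta^{-1}-1)m=(1-t)v$. As $v$ varies, $m$ runs over $Y_0$. So the quadratic map $\pa{m}{\theta m}$ and its polarization vanish on $Y_0$, hence on $Y_0\otimes k$. This proves \eqref{eq_theta}.

Let $\alpha\neq1$, and choose $\theta_0$ with trivial $p$-part and $\alpha(\theta_0)\ne1$. Applying \eqref{eq_theta} to $\theta_0\theta$ gives $\pa{m}{\theta m}=0$ for all $m\in Y_\alpha$ and $\theta\in\Ah_p$. As $Y_\alpha$ is spanned by a single $\Ah_p$-orbit, $\pa{Y_\alpha}{Y_\alpha}=0$.

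Now let $\alpha,\beta$ be distinct and nontrivial. Suppose that $1,\alpha(\theta),\beta(\theta)$ are distinct for some $\theta$, which we may take with trivial $p$-part. Then polarizing \eqref{eq_theta} gives $\pa{Y_\alpha}{Y_\beta}=0$. If there is no such $\theta$, then $\Ah$ is the union of the kernels of $\alpha$, $\beta$ and $\alpha/\beta$. Three proper subgroups which cover a group have index 2, so $\alpha$ and $\beta$ have order 2.

\emph{Step 2.} Two cases remain: $\alpha$ and $\beta$ are distinct of order 2, or $\alpha=1\ne\beta$. In either case we may change the basis of $F$ so that $\alpha(a)=1$ and $\beta(a)\ne1=\beta(b)$. Take $\gamma=\gamma_{s,t}$ with $s=1-e_p$ and $t=e_p$, and put $\mu=\mu(\gamma)$.

The ring $R$ acts on $Y_\chi$ through the local domain $W(k)\ps{\Ah_p}$, with $v\in\Ah$ sent to $v_p$ times the Teichm\"uller lift of $\chi(v)$. The four factors on the left of \eqref{eq_square} are nonzero in this domain. For $\chi=\alpha$ the right side vanishes. For $\chi=\beta$ the factors $1-b$ and $1-b^t$ cancel and all the others are units. So $\mu$ is zero on $Y_\alpha$ and invertible on $Y_\beta$.

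Put $q(m)=\pa{\mu m}{m}$. Its polarization $q(m,m')$ equals $\pa{\mu m}{m'}$ on $Y_\beta\times Y_\alpha$, so it suffices to show that the polarization vanishes there. For $v,v'\in G'$, the class $m$ of $[vg,v'h]$ runs over $m_0+IY$, and the class of $f_\gamma(vg,v'h)$ is $\mu m$. These two elements of $G$ commute, so $q$ vanishes on $m_0+IY$. Its polarization therefore vanishes on $IY\times IY$. This settles the case of order 2.

We now know that $\pa{Y^\flat}{Y^\flat}=0$, so $q$ vanishes on $Y^\flat$. Hence $q(m,m')=0$ for $m\in Y^\flat$ and $m'\in m_0+IY$. The latter elements generate $Y$, which settles the case $\alpha=1$.

\emph{Step 3.} Write $G=P\rtimes T$, with $P$ the Sylow $p$-subgroup. By coprime action $[P,T]=[G',T]$. This group has image $Y^\flat$ in $Y$, so it is central in $G'$. Let $P_1$ be generated by $g_p,h_p$. The normal subgroup $[P,T]T$ contains all $p'$-elements, so $G=[P,T]TP_1$ and $G'=[P,T]P_1'$. By Proposition \ref{prop_p}, $P_1'$ is abelian. Hence $G'$ is abelian, a contradiction.
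\end{proof}

\subsection{Affine groups and chief factors}

\begin{lemma}\label{lemma_affine}
Let $H$ be a group of automorphisms of a finite abelian $p$-group $X\ne0$, with $X\rtimes H\in\cC$.
\begin{itemize}
\item[(a)] If $X$ is elementary and $p\nmid|H|$, then $X^z$ is $H$-stable for every $z\in H$.
\item[(b)] Let $\ell\ne p$ be prime. An $\ell'$-element $w\in H$ which normalizes an abelian $\ell$-subgroup $Q\le H$ centralizes it.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We show that $wX^z=X^z$ for $w\in H$. By Maschke's theorem we may assume that $z,w$ generate $H$ and that $X$ is irreducible and nontrivial. Let $\pi:X\to X^z$ be the projection with kernel $(1-z)X$. Since $X=(1-z)X+(1-w)X$, the map $\pi(1-w)$ is onto.

For $v\in X$ put $\tilde z=\tau_{(1-zw)v}\,z$. Then $\tilde zw$ is conjugate to $zw$, and $\tilde z_p=\tau_{\pi(1-w)v}$. Lemma \ref{lemma_twist}, applied to $\tilde z,w$ and $p$, gives a translation $\tau_m$ with $m\in X^z$ and $w^{-1}m-m=\pi(1-w)v$. So $w^{-1}-1$ maps $X^z\cap wX^z$ onto $X^z$. By counting, $wX^z=X^z$.

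(b) Replace $Q$ by $[Q,w]$. Then $d\mapsto w^{-1}dwd^{-1}$ is bijective on every $w$-stable subgroup of $Q$, and we must show that $Q=1$. Fix $d_0\in Q$ and put $z=w^{-1}d_0wd_0^{-1}$ and $X_0=(1-d_0)X$.

For $v\in X$ put $\tilde w=\tau_vw$. Both $\tilde w$ and $z\tilde w$ are $\ell'$-elements, since $zw$ is conjugate to $w$. Lemma \ref{lemma_twist} gives an $\ell$-element $d\in X\rtimes Q$, whose linear part must be $d_0$. Write $d=\tau_md_0$. As $d$ has a fixed point and commutes with $z$, we have $m\in X_0\cap X^z$. Evaluating $d\tilde w=\tilde wzd$ at $0$ gives $(1-d_0)v=(1-w)m$. Thus
$$X_0\subset(1-w)(X_0\cap X^z).$$
By counting, $X_0\subset X^z$ and $X_0$ is $w$-stable. The pointwise stabilizer of $X_0$ in $Q$ is then $w$-stable and contains $z$, so it contains $d_0$. But $d_0$ fixes no nonzero vector of $X_0$. Hence $X_0=0$ and $d_0=1$.
\end{proof}

\begin{lemma}\label{lemma_quaternion}
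In the situation of Lemma \ref{lemma_affine}, suppose that $p$ is odd and that $H$ contains $Q_8$, with its central involution acting as $-1$.
\begin{itemize}
\item[(a)] $Q_8$ normalizes no subgroup of $H$ of odd prime order.
\item[(b)] $Q_8$ lies in no generalized quaternion subgroup $Q_{16}\le H$ of order $16$.
\end{itemize}
\end{lemma}
\begin{proof}
An affine map with linear part $-1$ is an involution with a unique fixed point. In particular, an affine map which commutes with $-1$ is linear.

(a) Let $\omega$ generate such a subgroup, of order $\ell$ (possibly $\ell=p$). After relabeling, $\qi$ centralizes $\omega$, and $\qj$ inverts or centralizes it.

Suppose that $\qj$ inverts $\omega$. Put $z=\omega\qi$ and $w=\tau_v\qj$, for any $v\in X$. Then $w$ and $zw$ have order 4, so Lemma \ref{lemma_twist} gives an $\ell$-element $d$ commuting with $z$ and satisfying $dw=w\omega d$. It is linear and nontrivial, so it generates the same group as $\omega$. Evaluating at $0$ gives $dv=v$. So $\omega$ fixes every $v$, a contradiction.

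Suppose that $\qj$ centralizes $\omega$. Affine maps $g,h$ with anticommuting linear parts $g_0,h_0$ satisfy $[g,h]=-1$ exactly when
$$\lambda:=(1+h_0)\,g(0)=-(1+g_0)\,h(0).$$
The operators $1\pm\omega\qi$ and $1\pm\omega\qj$ divide $1+\omega^2$, which divides $2$, so they are invertible. Hence such a pair exists with $(g_0,h_0)=(\omega\qi,\qj)$ and any given $\lambda\in X$. Apply $\gamma=\gamma_{s,t}$, with $s=1-e_2$ and $t=2e_2$. The commutator stays equal to $-1$, and the linear parts become in turn
$$(\omega\qi,\omega\qj),\qquad(-\omega\qi,\omega\qj),\qquad(-\omega\qi,\qj),\qquad(\omega\qi,\qj).$$
Each move leaves one entry of the pair unchanged. So $\lambda$ is replaced by $T^{-1}S^{-1}TS\lambda$, where
$$S=(1+\omega\qj)(1+\qj)^{-1}=\frac{1+\omega+(\omega-1)\qj}2,\qquad T=(1-\omega\qi)(1+\omega\qi)^{-1}=\frac{1-\omega^2-2\omega\qi}{1+\omega^2}.$$
The element $f_\gamma(g,h)$ commutes with $-1$, so it equals its linear part $(-1)^{\epsilon(\mu(\gamma))}$. This is $1$, because $\mu(\gamma)$ vanishes in $R_2$ by \eqref{eq_square}. So \eqref{eq_law} gives $ST=TS$, that is, $4\omega(\omega-1)\qk=0$. This contradicts $\omega\ne1$.

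(b) Let $g,h_0$ generate $Q_{16}$, with $g$ of order 8, and put $h=\tau_vh_0$ with $v\neq0$. Every element of $X\rtimes Q_{16}$ outside $X$ has the same order as its linear part. Take $\gamma=\gamma_u$, with $u=5$ at $2$. Its six moves give
$$(g,h)\to(g,hg^5)\to(g^4h^{-1},hg^5)\to(g^4h^{-1},hgh^{-1})\to(gh^{-1},hgh^{-1})\to(gh^{-1},h)\to(g,h).$$
So $f=f_\gamma(g,h)$ commutes with $g$ and $h$.

Since $[g,h_0]=g^2$, the linear part of $f$ is $g^{2m}$, where $m\in\ZZ_2$ is the value of $\mu\in R_2^+$ at $(a,b)=(1,-1)$. By \eqref{eq_pm} and Lemma \ref{lemma_hexagon},
$$m\equiv\epsilon(\mu)=-2/5\equiv2\pmod4.$$
So $f$ has linear part $-1$, and its unique fixed point is fixed by $g$ and $h$. But $g$ fixes only $0$, and $h(0)\ne0$.
\end{proof}

\begin{prop}\label{prop_chief}
Let $X$ be a chief factor of $G\in\cC$. Then $H=G/C_G(X)$ is cyclic or isomorphic to $Q_8$.
\end{prop}
\begin{proof}
By Corollary \ref{cor_solvable}, $X$ is an elementary abelian $p$-group and $H$ is solvable. Moreover $O_p(H)=1$ and $X\rtimes H\in\cC$.

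Let $H_1$ be generated by an element $z\in O_\ell(H)$ and an $\ell'$-element $w$. Then $H_1'$ is an $\ell$-group, so it is abelian by Proposition \ref{prop_nil}, and $w$ centralizes it by Lemma \ref{lemma_affine}(b). By coprime action on $H_1\cap O_\ell(H)$, the element $w$ centralizes $z$. Thus $H$ acts on each $O_\ell(H)$ through an $\ell$-group. It follows that the Fitting subgroup of $H$ is hypercentral, and that $H$ is nilpotent modulo the centralizer of that subgroup. The Fitting subgroup of a solvable group contains its centralizer, so $H$ is nilpotent. In particular $p\nmid|H|$.

By Lemma \ref{lemma_affine}(a) and irreducibility, $H$ acts freely on $X\setminus\{0\}$. Its Sylow subgroups are therefore cyclic or generalized quaternion, and an involution in $H$ acts as $-1$. If $H$ is not cyclic, it is the product of a generalized quaternion group and a cyclic group of odd order. Lemma \ref{lemma_quaternion} then gives $H\cong Q_8$.
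\end{proof}

\section{Main Results}\label{s_main}

\subsection{Quaternionic groups are congruence}

\begin{thm}\label{thm_heisenberg}
For odd $n$, the group $\cN_n\rtimes\Mh$ is a characteristic quotient of $\Fh$ on which $\cK$ acts by inner automorphisms. Its finite quotients are congruence.
\end{thm}
\begin{proof}
Put $G=\cN_n\rtimes Q_8$ and $Z=\im\HH_n$. The commutator in $\cN_n$ is $2\im(v\bar v')$, so $\cN_n'=Z$. The derived series of $G$ is therefore
$$G\supset\cN_n\rtimes\{\pm1\}\supset\cN_n\supset Z\supset1.$$
Define $\varphi:\Fh\to G$ by $x\mapsto\qi$ and $y\mapsto(1,0)\qj$. Modulo $Z$, the element $\varphi(y^2x^{-2})$ is translation by the unit $1+\qj$. Hence $\varphi$ is onto. As $\varphi(\Fh'')=\cN_n$, the image of $\Fh$ in $G\times\Mh$ is $G\times_{Q_8}\Mh=\cN_n\rtimes\Mh$. The kernel is $K=\Fh''\cap\ker\varphi$.

\emph{$K$ is characteristic.} It suffices to show that $K$ is killed by every $\varphi':\Fh\to G$ which maps onto $Q_8$. The group $\Aut(Q_8)$ is transitive on the generating pairs of $Q_8$, and it acts on $G$. Composing $\varphi'$ with such an automorphism and an inner one, we may assume that $\varphi'(x)\equiv\qi$ and $\varphi'(y)\equiv(v,0)\qj$ modulo $Z$.

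The map $(m,z)\mapsto(mv,v\bar vz)$ extends to an endomorphism $\rho_v$ of $G$ which is the identity on $Q_8$. Then $\varphi'=\delta\cdot(\rho_v\circ\varphi)$ for a cocycle $\delta:\Fh\to Z$. Since $\Fh'$ acts trivially on $Z$, this cocycle vanishes on $\Fh''$. So $\varphi'(K)=1$.

\emph{The action modulo $Z$.} Let $\gamma\in\cK$, and let $\bar\varphi:\Fh\to\HH_n\rtimes Q_8$ be the reduction of $\varphi$. We also use the metabelian group
$$G_1=\FF_2[t]/(t-1)^3\rtimes\{1,t,t^2,t^3\},$$
which has exponent 4, and the surjection $\psi:\Fh\to G_1$ with $x\mapsto t$, $y\mapsto\tau_1$. By density we can choose $\gamma_0\in\cB$, with matrix in $\Gamma(4)$, such that $\bar\varphi\gamma_0=\bar\varphi\gamma$ and $\psi\gamma_0=\psi\gamma$.

The group $\Gamma(4)$ is the normal closure of $U^4$ in $\SL_2(\ZZ)$. Indeed, the $(2,3,4)$ triangle group has order 24, and $|\SL_2(\ZZ/4)|=48$. So $\gamma_0=\gamma_1\circ\inn(c^k)$, where $k\in\ZZ$ and $\gamma_1$ is a product of $\cB$-conjugates of $U^{\pm4}$. In both $\HH_n\rtimes Q_8$ and $G_1$, every member of a generating pair has order dividing 4. Hence $\gamma_1$ fixes $\bar\varphi$ and $\psi$, and
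$$\bar\varphi\gamma=\bar\varphi\circ\inn(c^k),\qquad\psi\gamma=\psi\circ\inn(c^k).$$
The second equation says that $\psi(c^{\mu(\gamma)-k})$ is central. Now $\psi(c)=\tau_{t-1}$, so $\psi(c^r)$ is central only if $\epsilon(r)$ is even. Thus $c^{\mu(\gamma)}$ and $c^k$ have the same image in $Q_8$.

\emph{Lifting to $G$.} The maps $\varphi\gamma$ and $\varphi\circ\inn(c^k)$ agree modulo $Z$ and agree on $c$. So they differ by a cocycle $\delta:\Fh\to Z$ with
$$(1-b)\,\delta(x)+(a-1)\,\delta(y)=\delta(c)=0.$$
On each of the three coordinate lines of $Z$, one of $1-a$ and $1-b$ acts as the unit $2$. It follows that $\delta(x)=(1-a)z$ and $\delta(y)=(1-b)z$ for some $z\in Z$. So $\varphi\gamma$ is the conjugate of $\varphi$ by $z\varphi(c)^k$. By the previous paragraph, $(z\varphi(c)^k,c^{\mu(\gamma)})$ lies in $G\times_{Q_8}\Mh$, and $\gamma$ acts on that group as conjugation by this element.

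Finally, let $\overline G$ be a finite quotient of $\Fh/K$. By Gasch\"utz's lemma $\Aut(\Fh)$ is transitive on the surjections $\Fh\to\overline G$, so they all kill $K$. The action on $\Epi(F,\overline G)$ therefore factors through $\SL_2(\Zhat)$.
\end{proof}

\begin{cor}\label{cor_Q}
We have $\Fh^\cQ=\varprojlim_n\HH_n\rtimes\Mh$, with $n$ odd. Every variety containing the abelian groups whose 2-generated members lie in $\cQ$ is geometrically congruence.
\end{cor}
\begin{proof}
As $\Fh$ is free, the kernel of $\Fh\to\Fh^\cQ$ is the intersection of $\Fh''$ with the kernels of all maps $\Fh\to\HH_n\rtimes Q_8$. A map which is not onto $Q_8$ has metabelian image. The other maps factor through $\bar\varphi$, by the argument with $\rho_v$ above. This gives the formula. By the theorem and compactness, $\cK$ acts by inner automorphisms on $\Fh^\cQ$, and hence on its quotients.
\end{proof}

\subsection{Structure of the groups in a congruence variety}

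\begin{thm}\label{thm_structure}
Let $\cC$ be a geometrically congruence variety containing the finite metabelian groups, and let $G\in\cC$ be 2-generated and not metabelian. Then $G=P\rtimes G_0$, where $P$ is abelian of odd order and $G_0$ is metabelian. The group $G_0$ acts on $P$ through a quotient $Q_8$, whose central involution acts as $-1$. In particular $G\in\cQ$.
\end{thm}
\begin{proof}
By Proposition \ref{prop_nil}, $G'$ is not nilpotent, so it acts nontrivially on some chief factor. By Proposition \ref{prop_chief}, $G$ has a normal subgroup $N$ with $G/N\cong Q_8$. There is only one, since $\Aut(Q_8)$ is transitive on generating pairs. The subgroup $G'\cap N$ has index 2 in $G'$ and centralizes every chief factor, so it is nilpotent.

Let $O$ be the odd part of $G'\cap N$. Let $S$ be a Sylow 2-subgroup of $G'$, and choose $\sigma\in S\setminus N$. Then $G'=O\rtimes S$, and $S\cap N$ centralizes $O$. Put $P=[O,S]$. This is normal in $G=O\,N_G(S)$, and $P=[P,\sigma]$. The group $G'/P$ is nilpotent, so $G/P$ is metabelian.

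\emph{$N$ acts trivially on $X=P/P'$.} The element $\sigma$ acts on $X$ as $-1$. Let $X_p\neq0$ be a primary component, and let $H\supset\overline N$ be the images of $G\supset N$ in $\Aut(X_p)$. Each chief factor inside $X_p$ is inverted by $\sigma\in G'$, so its centralizer is $N$. Hence $\overline N$ is a $p$-group and $H=\overline N\rtimes Q_8$. The central element $-1$ lies in every Sylow 2-subgroup of $H$, so it is the involution of this $Q_8$. Thus $Q_8$ acts on the center of $\overline N$ through a Klein four-group. If $\overline N\ne1$, then $Q_8$ normalizes a subgroup of order $p$, contrary to Lemma \ref{lemma_quaternion}(a).

\emph{$P$ is abelian.} Consider the commutator pairing $X\times X\to P'/[P',P]$. Let $v\in P$, and let $g\in G$ lift $\qi$. The group generated by $v,g$ has its derived subgroup in $P$, so it is metabelian by Proposition \ref{prop_nil}. Hence $\pa{m}{\qi m}=0$ for $m=(1-\qi)v$, that is, for all $m\in X$. By polarization $\qi$ is self-adjoint, and likewise so are $\qj$ and $\qk$. Then
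$$\pa{\qk m}{m'}=\pa{m}{\qj\qi m'}=-\pa{\qk m}{m'}.$$
The pairing therefore vanishes. Since $P$ is nilpotent, it is abelian.

The subgroup $PS$ is normal in $G$. The Frattini argument gives $G=PG_0$ with $G_0=N_G(S)$, and $P\cap G_0=C_P(S)=1$. So $G=P\rtimes G_0$ embeds in $(P\rtimes Q_8)\times G_0$. Finally, $P$ is a quotient of a free $\HH_n$-module for some odd $n$, so $P\rtimes Q_8\in\cQ$.
\end{proof}

Together with Corollary \ref{cor_Q}, this proves Theorem A(1).

\subsection{Arithmetic consequences}

\begin{thm}\label{thm_arithmetic}
A variety $\cC$ containing the finite metabelian groups is arithmetically congruence if and only if its 2-generated members are metabelian.
\end{thm}
\begin{proof}
Sufficiency is Theorem \ref{thm_CD}(b). Suppose that $\cC$ is arithmetically congruence and has a 2-generated member which is not metabelian. By Theorem \ref{thm_structure}, $\cC$ contains $X\rtimes Q_8$ for some odd prime $p$ and some simple $\HH_p$-module $X$. Since $\HH_p\cong M_2(\FF_p)$ is isomorphic to $X^2$ as a module, $\cC$ contains $G=\HH_p\rtimes Q_8$. We shall contradict this using the factor with $j=1728$ in the Jacobian of the quaternion origami (cf.\ \cite{HS}).

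\emph{An elliptic curve with rational torsion.} Let $k=\bigcup_n\QQ^{\rm ab}(\!(t^{1/n})\!)$, with absolute Galois group $\Gamma_k$. This group surjects onto $\Gal(\Qbar/\QQ^{\rm ab})$. Put $r=2t$ and $\lambda=(r^2+r^{-2})/2$, and consider
$$E:\quad v^2=(u^2-r^2)(u^2-r^{-2})=u^4-2\lambda u^2+1,$$
with origin $(r,0)$. The four roots have cross-ratio $4r^2/(1+r^2)^2$, so $j(E)\in t^{-4}(1+t\QQ\ps t)$. Over $\QQ(\!(t)\!)$, the curve $E$ is thus a quadratic twist of a Tate curve with parameter $q\in t^4(1+t\QQ\ps t)$. The field $k$ contains all quadratic extensions of $\QQ(\!(t)\!)$, all roots of unity and all roots of $q$. Hence $\Gamma_k$ acts trivially on the torsion of $E$.

Let $E^\circ$ be the complement of the origin. By hypothesis, $\pi_1(E^\circ_k)$ acts by inner automorphisms on $\Fh^\cC$, and so on its quotient $G$.

\emph{The quaternion cover.} Let $W$ be the curve $w^4=u^4-2\lambda u^2+1$. Setting $v=w^2$ makes it a double cover of $E$, branched exactly over $E[2]$. With $i=\sqrt{-1}\in k$, the automorphisms
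$$(u,w)\mapsto(-u,\,iw),\qquad(u,w)\mapsto(1/u,\,iw/u)$$
generate a group $Q_8$, whose central involution is $w\mapsto-w$. They preserve $du/v$, so they induce on $E$ the translations by $E[2]$. Composing $W\to E$ with multiplication by 2 therefore gives a geometrically connected \'etale $Q_8$-cover $W^\circ\to E^\circ$, Galois over $k$.

The group $N=\pi_1(W^\circ_{\bar k})$ is the unique normal subgroup of $\Fh$ with quotient $Q_8$. It is free of rank 9, and the preimage in $\Fh$ of $\{\pm1\}$ is free of rank 5. So the $(-1)$-eigenspace $H_1(N,\FF_p)^-$ of the central involution has dimension 4, and the surjection $\Fh\to G$ identifies it with $\HH_p$. The group $\pi_1(W^\circ_k)$ acts trivially on $\Fh/N$, so it acts on $G$ by conjugation by elements of $\HH_p\rtimes\{\pm1\}$. Consequently $\Gamma_k$ acts on $H_1(N,\FF_p)^-$ through the scalars $\pm1$.

\emph{The contradiction.} Setting $s=u^2-\lambda$ gives a map of degree 2 from $W$ to the genus one curve
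$$C:\quad s^2=w^4+d^2,\qquad d=(r^2-r^{-2})/2.$$
The involution $w\mapsto-w$ acts as $-1$ on $H_1(C_{\bar k},\FF_p)$, which is therefore a quotient of $H_1(N,\FF_p)^-$. The Jacobian of $C$ is $Y^2=X^3-4d^2X$, a quadratic twist of $E_0:Y^2=X^3-X$. It follows that $\Gal(\Qbar/\QQ^{\rm ab})$ acts on $E_0[p]$ through $\pm1$.

On the other hand, $E_0$ has complex multiplication by $\ZZ[i]$ and good reduction at $p$. By Lubin--Tate theory, the inertia group at each prime $\mathfrak p\mid p$ of $\QQ(i)$ maps onto the factor $(\ZZ[i]/\mathfrak p)^\times$ of $(\ZZ[i]/p)^\times$. So the image of $\Gal(\Qbar/\QQ)$ contains $(\ZZ[i]/p)^\times$. Taking commutators with complex conjugation, the image of $\Gal(\Qbar/\QQ^{\rm ab})$ contains all the elements $\alpha/\bar\alpha$. These form a group of order $p-1$ if $p\equiv1\pmod4$, and of order $p+1$ otherwise. In both cases the order is at least 4, a contradiction.
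\end{proof}

\subsection{Finite level: the components of $\cM(G)$ for metabelian $G$}

Let $G=\Mh/N$ be finite, and regard $J=[N,\Mh]$ as an ideal of $R\cong\Mh'$. By Gasch\"utz's lemma, a generating pair of $G$ lifts to a generating pair of $\Mh$, whose commutator is a unit of $R$. As $N/J$ is central in $\Mh/J$, this unit does not depend on the lift modulo $J$. It is unchanged by $\cB$, and conjugation multiplies it by an element of $\Ah$.

\begin{thm}\label{thm_orbits}
The resulting map $\Epi(F,G)/\SL_2(\ZZ)\to(R/J)^\times/\Ah$ is a bijection.
\end{thm}
\begin{proof}
The ring $R$ is a product of local rings, so units of $R/J$ lift to $R$. Surjectivity then follows from Theorem \ref{thm_CD}(c). By the same theorem, injectivity reduces to the following claim. \emph{If $g,h$ generate $\Mh$, and $r\in R^\times$ satisfies $c^r\equiv[g,h]\pmod J$, then there are $n,m\in N$ such that $ng,mh$ generate $\Mh$ and $[ng,mh]=c^r$.}

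After applying an element of $\cB$, we may assume that the image of $N$ in $\Ah$ is generated by the images of $g^d$ and $h^e$, with $d\mid e$. Lift these two images to $n_1,n_2\in N$. Put $N_0=N\cap\Mh'$ and $J_0=IN_0\subset J$. Modulo $J_0$ the group $N_0\supset J$ is central, so the commutator gives a bilinear map $N/N_0\times\Ah\to J/J_0$. Thus the $\Zhat$-module $J/J_0$ is generated by
$$\xi_1=[n_1,h],\quad\xi_2=[n_2,h],\quad\xi_3=[g,n_1],\quad\xi_4=[g,n_2],$$
and $[n_1,n_2]=e\xi_1=d\xi_4$. For $n=n_1^{i_1}n_2^{i_2}$ and $m=n_1^{i_3}n_2^{i_4}$ we have, in $J/J_0$,
$$[ng,mh]-[g,h]=\sum_k i_k\xi_k+(i_1i_4-i_2i_3)[n_1,n_2].$$
This takes any prescribed value $\sum j_k\xi_k$. Indeed, set $i_2=j_2$ and $i_3=j_3$, and choose the $p$-components of $i_1,i_4$ as follows:
$$(i_1,i_4)=\Big(j_1,\ \frac{j_4+dj_2j_3}{1+dj_1}\Big)\ \text{ if }p\mid d,\qquad(i_1,i_4)=\Big(j_1+\frac ed\,j_4+ej_2j_3,\ 0\Big)\ \text{ if }p\nmid d.$$

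So we can arrange that $[ng,mh]\equiv c^r\pmod{J_0}$. The images $a',b'$ of $ng,mh$ in $\Ah$ then have determinant $\epsilon(r)$, a unit, so they generate $\Ah$. Multiplying $n,m$ by $v,v'\in N_0$ changes the commutator by $(1-b')v+(a'-1)v'$, which runs over $J_0$. We can therefore achieve $[ng,mh]=c^r$. This pair generates $\Ah$ and its commutator generates the $R$-module $\Mh'$, so it generates $\Mh$.
\end{proof}

\begin{cor}\label{cor_schur}
Let $\widetilde G$ be a Schur cover of a finite 2-generated metabelian group $G$. Two generating pairs of $G$ give the same component of $\cM(G)_{\Qbar}$ if and only if the commutators of their lifts are conjugate in $\widetilde G$.
\end{cor}
\begin{proof}
The condition is necessary, because $\cB$ fixes $c$. For the converse, let $N_1$ be the kernel of $F\to G$. By Hopf's formula, a lift $F\to\widetilde G$ identifies $\widetilde G'$ with $F'/[N_1,F]$. The natural map from this group to $\Mh'/J$ is compatible with conjugation and with commutators of lifts. So the conjugacy class in $\widetilde G$ determines the invariant of Theorem \ref{thm_orbits}.
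\end{proof}

\end{document}
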